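\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\nx}{next}

\title{Adversarial Fixing of Monotone Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a game on Boolean networks with $n$ components. Alice announces a word over the set of components, and Bob answers with a monotone network and an initial state. Alice wins if updating the components one at a time, in the order given by her word, leads to a fixed point. Aracena, Gadouleau, Richard, and Salinas proved that the length of a shortest winning word lies between $\Omega(n^2)$ and $O(n^3)$, and left its order of growth open. We prove that the length is $\Theta(n^3)$. We also show that, for a suitable monotone network, Alice needs $\Omega(n^3/\log n)$ letters even if she is told the network in advance. This improves the known quadratic bound and is optimal up to the logarithmic factor. Bob's strategy resembles the technique of irreversible progress in the work of Lipin and Volkov on adversarial synchronization.
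\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Boolean networks and their automata}
Let $[n]:=\{1,\dots,n\}$. A \emph{state} is a map $x\colon[n]\to\{0,1\}$, and states are ordered componentwise. An $n$-\emph{network} is a map $f$ from the set of states to itself. We write $f_v(x)$ for the value of the state $f(x)$ at the component $v\in[n]$. The network is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$.

Every $n$-network gives rise to a deterministic finite automaton with $2^n$ states and input alphabet $[n]$, called its \emph{asynchronous automaton}. A letter $v$ acts by \emph{updating} the component $v$:
\[
(x{\cdot}v)(v):=f_v(x),\qquad (x{\cdot}v)(v'):=x(v')\ \text{ for } v'\ne v.
\]
Words act letter by letter, from left to right, and $|w|$ stands for the length of a word $w$. We use the terms `letter' and `component' interchangeably. A state is a fixed point of $f$ if and only if no letter changes it.

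As an example, take the monotone $3$-network that copies values around a cycle:
\[
f_1(x):=x(3),\qquad f_2(x):=x(1),\qquad f_3(x):=x(2).
\]
The word $23$ sends every state to one of the fixed points $000$ and $111$. The word $321$ interchanges the states $010$ and $101$, so none of its powers sends them to a fixed point. Thus, updating all components again and again is not enough to bring a monotone network to rest.

\subsection{Fixing words}
A word $w$ \emph{fixes} a network $f$ if $x{\cdot}w$ is a fixed point of $f$ for every state $x$. The \emph{fixing length} $\lambda(f)$ is the minimum length of such a word. The fixing length of a family of $n$-networks is the minimum length of a word that fixes all its members.

These notions are due to Aracena, Gadouleau, Richard, and Salinas~\cite{AGRS}, and they belong to the theory of synchronizing automata. Indeed, if the fixed points of $f$ are glued into one state, the asynchronous automaton becomes an automaton with a sink. Its reset words are the words that fix $f$, and its reset threshold is $\lambda(f)$. See~\cite{Vo22,Sz26} for surveys of synchronization, and~\cite{ARS} for reset words of asynchronous automata themselves.

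We are concerned with two functions. Let $\lambda_M(n)$ be the fixing length of the family of all monotone $n$-networks, and let $\Lambda_M(n)$ be the maximum of $\lambda(f)$ over this family. The main results of~\cite{AGRS} are the bounds
\begin{equation}\label{eq:known}
\Omega(n^2)\le\Lambda_M(n)\le\lambda_M(n)\le O(n^3).
\end{equation}
The lower bound comes from words that contain many permutations as subsequences. This source cannot yield more, since $(12\cdots n)^n$ contains all permutations of $[n]$. Whether $\lambda_M(n)$ is cubic was left open in~\cite{AGRS}. Gadouleau and Richard~\cite{GR} found subfamilies of monotone networks with linear and with quadratic fixing length, but we know of no improvement to either end of~\eqref{eq:known}.

\subsection{Adversarial synchronization}
In the synchronization games of~\cite{FMV}, Alice tries to reset an automaton while Bob inserts letters between her moves. Lipin and Volkov~\cite{LV} allowed Bob to insert arbitrary words. They proved that if Alice can win at all on an automaton with $n$ states, then she can win in fewer than $n$ moves.

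Their key idea is to record progress in a form that the opponent cannot erase. Each position has a `characteristic', there are fewer than $n$ nontrivial characteristics, and Alice can always leave the current one so that no word, however long, leads back to it \cite[Section~3.1]{LV}. They also use the fact, going back to~\cite{FMV}, that Bob need only keep two tokens alive.

\subsection{Our contribution}
We view fixing as a game in which the adversary's strategy resembles both of these devices. Bob keeps alive two signals, one that turns zeros into ones and one that turns ones into zeros. He records their progress on a linear number of components, called \emph{gates}, each of which switches once and can never be switched back. Between consecutive gates a signal runs along a delay line, which the other signal later clears for reuse. A greedy choice of the gates keeps the two signals in step, whatever word Alice plays, and each pair of gates costs her $\Omega(n^2)$ letters.

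This determines the order of growth of $\lambda_M(n)$. We prove in Theorem~\ref{thm:main} that
\[
\frac{n^3}{1100}<\lambda_M(n)\le\frac{n^3}{3}\quad\text{for all } n\ge256.
\]
Since Bob's networks have short descriptions, enough of them fit into a single network. In this way we obtain $\Lambda_M(n)=\Omega(n^3/\log n)$ in Theorem~\ref{thm:single}. For $\Lambda_M(n)$ we thus find the exponent but not the exact order: a factor of $\log n$ remains.

No statement of~\cite{LV} is invoked in our proofs. The upper bound in Proposition~\ref{prop:upper} and the packing argument in Lemma~\ref{lem:packing} come from~\cite{AGRS}. A cubic lower bound for update schedules chosen in advance is also known in a different setting, namely edge relaxation in shortest path algorithms~\cite{Epp}.

\subsection{Prerequisites}
Only elementary counting and the union bound are needed. We include proofs of the two results borrowed from~\cite{AGRS}. Logarithms are to base~$2$.

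\section{The fixing game}
\label{sec:game}

\subsection{Rules and notation}
In the \emph{fixing game} on $n$ components, Alice announces a word $w$ over $[n]$. Bob then chooses a monotone $n$-network $f$ and a state $x$. Alice wins if $x{\cdot}w$ is a fixed point of $f$. Thus, $\lambda_M(n)$ is the length of a shortest word with which Alice wins against every answer.

It is convenient to continue Alice's word forever. Put
\[
W:=w\,(12\cdots n)(12\cdots n)\cdots,
\]
and let $W_p$ be the letter at position $p\ge1$. All intervals below are intervals of integers. For a letter $v$ and an integer $t\ge0$, let
\[
\nx(v,t):=\min\{p>t: W_p=v\}.
\]
We extend this notation to words: $\nx(\varepsilon,t):=t$ for the empty word $\varepsilon$, and $\nx(zv,t):=\nx(v,\nx(z,t))$. Thus, $\nx(z,t)$ is the position at which the greedy embedding of $z$ into $W_{t+1}W_{t+2}\cdots$ as a subsequence ends.

Given $f$ and an initial state $x^0$, we call $x^t:=x^0{\cdot}W_1\cdots W_t$ the state \emph{at time} $t$. Since no letter changes a fixed point, we have the following observation.
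\begin{enumerate}
\item[(O)] If $x^p\ne x^{p-1}$ for some $p>|w|$, then $w$ does not fix $f$.
\end{enumerate}

\subsection{Alice's strategy}
We first recall why Alice can win.

\begin{proposition}[{\cite{AGRS}}]\label{prop:upper}
For $n\ge3$, we have $\lambda_M(n)\le n^3/3$.
\end{proposition}

\begin{proof}
Call a state $x$ \emph{stable on} $[i]$ if $f_v(x)=x(v)$ for all $v\le i$. We show that the word $z_i:=i\,(12\cdots(i-1))^{i-1}$ sends every state $x$ that is stable on $[i-1]$ to a state that is stable on $[i]$.

This is clear if the letter $i$ does not change $x$. Otherwise, by symmetry, assume that it changes $x(i)$ from $0$ to $1$. By monotonicity, the new state $y$ satisfies $f_v(y)\ge y(v)$ for all $v\le i$. Updates of components in $[i]$ preserve these inequalities and can only increase the state. Each pass $12\cdots(i-1)$ therefore either raises some component or certifies that the state is stable on $[i]$. If all $i-1$ passes raise a component, then all components in $[i]$ have value $1$, and the state is stable on $[i]$ as well.

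Hence $z_1z_2\cdots z_n$ fixes every monotone $n$-network. Its length is
\[
\sum_{i=1}^n\bigl(1+(i-1)^2\bigr)=\frac{n^3}3-\frac{n^2}2+\frac{7n}6\le\frac{n^3}3.\qedhere
\]
\end{proof}

\subsection{Relay networks}
We now define the networks that Bob plays. Let $r$ and $\ell$ be positive integers. A \emph{relay network with $r$ rounds} is specified by the following data, in which all listed letters are distinct:
\begin{itemize}
\item \emph{rising gates} $a_1,\dots,a_r$ and \emph{falling gates} $b_1,\dots,b_r$;
\item four \emph{rising chains} $u_{\rho,1}\cdots u_{\rho,\ell}$ and four \emph{falling chains} $d_{\rho,1}\cdots d_{\rho,\ell}$, indexed by the residues $\rho$ modulo $4$;
\item \emph{exits} $g_k,h_k\in\{0,1,\dots,\ell\}$ for $k=1,\dots,r$.
\end{itemize}
Round $k$ uses the two chains whose index is congruent to $k$, and we write $u_{k,i}$ and $d_{k,i}$ for their letters. To treat the boundary cases uniformly, we agree that
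\[
x(a_0)=x(b_{r+1})=x(u_{\rho,0})=1,\qquad x(b_0)=x(a_{r+1})=x(d_{\rho,0})=0
\]
for every state $x$. Put
\[
U_\rho(x):=\bigvee_{k\equiv\rho}\bigl(x(a_{k-1})\wedge x(b_{k+1})\bigr),\qquad
D_\rho(x):=\bigwedge_{k\equiv\rho}\bigl(x(b_{k-1})\vee x(a_{k+1})\bigr),
\]
where $k$ runs over the elements of $\{1,\dots,r\}$ congruent to $\rho$ modulo $4$. The network is defined by
\begin{equation}\label{eq:relay}
\begin{aligned}
f_{a_k}(x)&:=x(a_k)\vee\bigl(x(a_{k-1})\wedge x(u_{k,g_k})\bigr),&\quad
f_{u_{\rho,i}}(x)&:=x(u_{\rho,i-1})\wedge U_\rho(x),\\
f_{b_k}(x)&:=x(b_k)\wedge\bigl(x(b_{k-1})\vee x(d_{k,h_k})\bigr),&
f_{d_{\rho,i}}(x)&:=x(d_{\rho,i-1})\vee D_\rho(x),
\end{aligned}
\end{equation}
and by $f_v(x):=x(v)$ for all other letters $v$. No negations occur in these formulas, so $f$ is monotone. In the \emph{initial state} $x^0$, the falling gates and the letters of the falling chains have value $1$, and all other letters have value $0$.

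The formulas are self-dual: they turn into one another if we complement all values and interchange $a$ with $b$, $u$ with $d$, and $g$ with $h$. On the gates and chains, the initial state is invariant under this operation.

Here is the intended behaviour. When the gate $a_{k-1}$ rises, a signal starts along the rising chain of round $k$. Once it has passed $g_k$ letters, the gate $a_k$ may rise. Later, the fall of $b_{k+1}$ orders this chain to be cleared for round $k+4$. The falling signal behaves dually. Accordingly, the \emph{timetable} of the network on the word $W$ is defined by $p_0:=q_0:=0$ and, for $k=1,\dots,r$,
\[
p_k:=\nx(u_{k,1}\cdots u_{k,g_k}a_k,\;p_{k-1}),\qquad
q_k:=\nx(d_{k,1}\cdots d_{k,h_k}b_k,\;q_{k-1}).
\]
The next proposition says that the network keeps to its timetable if the two signals stay in step and Alice's word gives the chains a chance to clear.

\begin{proposition}\label{prop:timetable}
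Suppose that there are integers $0=e_0<e_1<\dots<e_r$ such that, for each $k=1,\dots,r$,
\begin{enumerate}
\item[\rm(T1)] every letter of every chain occurs in $W$ at some position in $(e_{k-1},e_k]$;
\item[\rm(T2)] $p_k$ and $q_k$ belong to $(e_{k-1},e_k]$.
\end{enumerate}
Then for all $t\ge0$ and $k=1,\dots,r$,
\begin{equation}\label{eq:claim}
x^t(a_k)=1\iff t\ge p_k,\qquad\quad x^t(b_k)=0\iff t\ge q_k.
\end{equation}
\end{proposition}

\begin{proof}
If we set $p_{r+1}:=q_{r+1}:=\infty$, then \eqref{eq:claim} holds for $k=0$ and $k=r+1$ by our conventions. By (T2), the sequences $(p_k)$ and $(q_k)$ increase, and $p_k<q_{k+1}$ and $q_k<p_{k+1}$ for all $k\le r$.

We induct on $t$, the case $t=0$ being clear. Let $t\ge1$, and suppose that \eqref{eq:claim} holds at all earlier times. The positions $p_k$ and $q_k$ carry the letters $a_k$ and $b_k$, respectively. Hence we need only consider the case in which $W_t$ is a gate, and only this gate has to be checked. By duality, let $W_t=a_k$.

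If $t>p_k$, then $a_k$ has value $1$ at time $t-1$ and keeps it. If $t\le p_{k-1}$, then both $a_{k-1}$ and $a_k$ have value $0$ at time $t-1$, so $a_k$ keeps the value $0$. It remains to consider the case $p_{k-1}<t\le p_k$. Here $a_{k-1}$ has value $1$ and $a_k$ has value $0$ at time $t-1$, whence
\begin{equation}\label{eq:read}
x^t(a_k)=x^{t-1}(u_{k,g_k}).
\end{equation}
Let $\rho$ be the residue of $k$ modulo $4$.

\smallskip

\emph{The chain is clear at time $p_{k-1}$.} At any time $s<p_{k-1}$, the terms of $U_\rho$ with indices $k'\ge k$ vanish, because $x^s(a_{k'-1})=0$. If $k\le4$, there are no other terms, so the letters $u_{k,1},\dots,u_{k,\ell}$ keep their initial value $0$ up to time $p_{k-1}$. If $k>4$, the other terms have indices $k'\le k-4$. They vanish for $e_{k-3}\le s<p_{k-1}$, because $q_{k'+1}\le e_{k-3}$. Therefore every update of a letter $u_{k,i}$ at a position in $(e_{k-3},p_{k-1}]$ gives it the value $0$. By (T2) this interval contains $(e_{k-3},e_{k-2}]$, and by (T1) each of the letters is updated there. In both cases, $u_{k,1},\dots,u_{k,\ell}$ have value $0$ at time $p_{k-1}$.

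\smallskip

\emph{The signal runs along the chain.} Let $p_{k-1}\le s<t$. Then $x^s(a_{k-1})=1$, and $x^s(b_{k+1})=1$ since $s<p_k<q_{k+1}$. Thus $U_\rho(x^s)=1$, and an update of $u_{k,i}$ at position $s+1$ copies the value of $u_{k,i-1}$. Put $t_i:=\nx(u_{k,1}\cdots u_{k,i},\,p_{k-1})$ for $i=0,1,\dots,\ell$. Induction on $i$ now shows that, for $p_{k-1}\le s<t$,
\[
x^s(u_{k,i})=1\iff s\ge t_i.
\]
By \eqref{eq:read}, we have $x^t(a_k)=1$ if and only if $t>t_{g_k}$. Since $W_t=a_k$ and $t\le p_k=\nx(a_k,t_{g_k})$, this happens if and only if $t=p_k$.
\end{proof}

\section{Bob's strategy}
\label{sec:bob}

Bob's task is now to choose gates, chains, and exits so that (T1) and (T2) hold and the timetable outlasts Alice's word. The difficulty is that Alice may withhold some letters for a very long time. If one signal waits for such a letter while the other runs on, the chains of the latter are never cleared.

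Throughout this section, $n\ge256$ and
\[
\ell:=\lfloor n/16\rfloor,\qquad \theta:=\lfloor n^2/256\rfloor.
\]
Then $\ell\ge n/17$ and $\theta\ge n$. We fix an integer $m$ with $2\le m\le n/4$ and a word $w$ with $|w|\le(m-1)\theta$. The interval
\[
C_j:=\bigl((j-1)\theta,\;j\theta\bigr]
\]
is called the $j$-th \emph{cell}. The cell $C_m$ lies beyond the end of $w$. As $\theta\ge n$, every letter occurs in it.

\subsection{Choosing the gates}
We set aside two letters for each cell. They can stand in for any remaining letter that a signal might be waiting for when the cell begins.

\begin{lemma}\label{lem:gates}
There are pairwise disjoint sets $P_1,\dots,P_m\subseteq[n]$, each with at most two elements, such that the set $A:=[n]\setminus(P_1\cup\dots\cup P_m)$ has the following property. If $v\in A$, $1\le j\le m$, $0\le t\le(j-1)\theta$, and $\nx(v,t)\in C_j$, then $|P_j|=2$ and $\nx(c,t)\in C_j$ for both $c\in P_j$.
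\end{lemma}

\begin{proof}
Let $L_j(v)$ be the last position in $[1,(j-1)\theta]$ that carries the letter $v$, with $L_j(v):=0$ if there is none. We choose the sets $P_j$ in the order $j=1,\dots,m$. Call a letter \emph{eligible} at step $j$ if it occurs in $C_j$ and does not belong to $P_1\cup\dots\cup P_{j-1}$. Let $P_j$ consist of two eligible letters with the smallest values of $L_j$, ties being broken arbitrarily. If fewer than two letters are eligible, let $P_j$ consist of all of them.

Let $v$, $j$, and $t$ be as in the statement. Then $v$ was eligible at step $j$ and was not chosen, so $|P_j|=2$. Moreover, $L_j(v)\le t$. Each $c\in P_j$ therefore satisfies $L_j(c)\le L_j(v)\le t$. Since $c$ occurs in $C_j$, this gives $\nx(c,t)\in C_j$.
\end{proof}

For instance, if $W=(12\cdots n)(12\cdots n)\cdots$ and $n$ divides $\theta$, the procedure may take $P_j=\{2j-1,2j\}$.

From now on, the sets $P_j$ and $A$ are fixed. They depend only on $w$ and $m$, and $|A|\ge n-2m\ge n/2\ge8\ell$.

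\subsection{Choosing the chains}
Let $\pi$ be a linear ordering of $[n]$. List the letters of $A$ in the order $\pi$, keep the first $8\ell$ of them, and cut this list into eight words of length $\ell$. We call these words the \emph{chains of} $(\pi,A)$. The first four serve as the rising chains and the last four as the falling chains. We say that $\pi$ is \emph{slow} for $w$ if none of the eight chains is a subsequence of the factor of $W$ that occupies one of the cells $C_1,\dots,C_m$.

\begin{lemma}\label{lem:slow}
At least half of all linear orderings of $[n]$ are slow for $w$.
\end{lemma}

\begin{proof}
Choose $\pi$ uniformly at random. Each chain is then uniformly distributed over the words that consist of $\ell$ distinct letters of $A$. There are at least $(|A|-\ell)^\ell\ge(7n/16)^\ell$ such words. A word of length $\theta$ has at most
\[
\binom{\theta}{\ell}\le\Bigl(\frac{e\theta}{\ell}\Bigr)^\ell\le\Bigl(\frac{17en}{256}\Bigr)^\ell
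\]
subsequences of length $\ell$, where $e$ is the base of natural logarithms. Hence a given chain fits into a given cell with probability at most $(17e/112)^\ell<2^{-\ell}$. By the union bound, $\pi$ fails to be slow with probability at most $8m\cdot2^{-\ell}\le2n\cdot2^{-n/17}<1/2$.
\end{proof}

\subsection{Keeping the signals in step}
We come to the central step.

\begin{proposition}\label{prop:bob}
If $\pi$ is slow for $w$, then $w$ fails to fix some relay network that has at most $m$ rounds and whose chains are the chains of $(\pi,A)$.
\end{proposition}

\begin{proof}
Put $j_0:=0$. As long as $j_{k-1}<m$, let $j_k$ be the least integer $j$ such that every letter of $A$ occurs in $(j_{k-1}\theta,\,j\theta]$. Clearly $j_k>j_{k-1}$, and $j_k\le m$ because every letter occurs in $C_m$. The process therefore ends with $j_r=m$ for some $r\le m$. The numbers $e_k:=j_k\theta$ satisfy (T1), since all chain letters lie in $A$.

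By the minimality of $j_k$, there is a letter $v_k\in A$ with $\nx(v_k,e_{k-1})\in C_{j_k}$. Consequently,
\begin{equation}\label{eq:witness}
\nx(v_k,t)\in C_{j_k}\quad\text{whenever } e_{k-1}\le t\le(j_k-1)\theta.
\end{equation}
In particular, $|P_{j_k}|=2$ by Lemma~\ref{lem:gates}. We take the two letters of $P_{j_k}$ as the gates $a_k$ and $b_k$. All gates are then distinct, and none of them lies in $A$.

We choose the exits $g_1,\dots,g_r$ one after another so that $p_k\in C_{j_k}$ for each $k$. Suppose that $g_1,\dots,g_{k-1}$ have been chosen, and put
\[
t_i:=\nx(u_{k,1}\cdots u_{k,i},\;p_{k-1}),\qquad i=0,1,\dots,\ell.
\]
We have $t_0\le e_{k-1}<t_\ell$. For $k=1$ this holds because $t_0=e_0=0$. For $k>1$ it holds because $t_0=p_{k-1}$ lies in the cell $C_{j_{k-1}}$, and the chain does not fit into this cell. Let $i\ge1$ be the index with
\[
t_{i-1}\le e_{k-1}<t_i.
\]
The letter $u_{k,i}$ belongs to $A$, so it occurs in $(e_{k-1},e_k]$, whence $t_i\le e_k$. There are two cases.

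\smallskip

\emph{Case 1: $t_i\le(j_k-1)\theta$.} Put $g_k:=i$. By \eqref{eq:witness}, Lemma~\ref{lem:gates} applies to the letter $v_k$ and the time $t_i$. It gives $p_k=\nx(a_k,t_i)\in C_{j_k}$.

\smallskip

\emph{Case 2: $t_i\in C_{j_k}$.} Put $g_k:=i-1$. We have $t_{i-1}\le e_{k-1}\le(j_k-1)\theta$ and $\nx(u_{k,i},t_{i-1})=t_i\in C_{j_k}$. Thus, Lemma~\ref{lem:gates} applies to the letter $u_{k,i}$ and the time $t_{i-1}$. It gives $p_k=\nx(a_k,t_{i-1})\in C_{j_k}$.

\smallskip

The same argument, applied to the falling chains and the gates $b_k$, provides exits $h_k$ such that $q_k\in C_{j_k}$ for each $k$. As $C_{j_k}\subseteq(e_{k-1},e_k]$, condition (T2) holds.

By Proposition~\ref{prop:timetable}, the gate $a_r$ changes its value at position $p_r$. This position lies in $C_m$, so $p_r>(m-1)\theta\ge|w|$. By (O), the word $w$ does not fix the network.
\end{proof}

Our main result follows.

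\begin{theorem}\label{thm:main}
For every $n\ge256$,
\[
\frac{n^3}{1100}<\lambda_M(n)\le\frac{n^3}{3}.
\]
In particular, the fixing length of the family of monotone $n$-networks is $\Theta(n^3)$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, take $m:=\lfloor n/4\rfloor$. By Lemma~\ref{lem:slow} and Proposition~\ref{prop:bob}, no word of length at most $(m-1)\theta$ fixes all monotone $n$-networks. Hence
\[
\lambda_M(n)>(m-1)\theta\ge\frac{n-7}{4}\cdot\frac{n^2-255}{256}
=\frac{n^3}{1024}\Bigl(1-\frac7n\Bigr)\Bigl(1-\frac{255}{n^2}\Bigr)>\frac{n^3}{1100}.\qedhere
\]
\end{proof}

\begin{remarks}
1. The two factors in the bound have different origins. A cell may be as long as $\Omega(n^2)$ because a random chain of linear length is slow. The number of cells may be linear because each cell uses up at most two letters, however Alice arranges her word. We have not tried to optimize the constant.

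2. It is essential that Alice does not see the state. If she does, $O(n^2)$ updates suffice, by an argument from~\cite{MRRS}. She first updates only components with value $0$ until none of them changes, at which point $f(x)\le x$. She then does the same for components with value $1$, and this preserves the inequality. Each stage takes at most $n+1$ passes. Theorem~\ref{thm:main} thus separates schedules chosen in advance from adaptive ones by a factor of order $n$.
\end{remarks}

\section{Fixing a single network}
\label{sec:single}

In Section~\ref{sec:bob}, Bob chooses his network after hearing Alice's word. To bound $\Lambda_M$ from below, he must name the network first and may adapt only the initial state. We show that a small family of relay networks already defeats all short words, and then we let the initial state select a member of this family.

\subsection{Small families with large fixing length}
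We keep the notation $\ell$ and $\theta$.

\begin{proposition}\label{prop:small}
Let $n\ge256$ and $2\le m\le n/4$. There is a family of at most $(n+1)^{6m+5}$ monotone $n$-networks whose fixing length exceeds $(m-1)\theta$.
\end{proposition}

\begin{proof}
Put $L:=(m-1)\theta$, so that $L<n^3$. Choose $n^4$ linear orderings of $[n]$ independently and uniformly at random. By Lemma~\ref{lem:slow}, the probability that none of them is slow for a given word of length at most $L$ is at most $2^{-n^4}$. The number of such words is at most $(n+1)^L<2^{n^4}$. Hence there is a set $\Pi$ of at most $n^4$ orderings that contains a slow ordering for every word of length at most $L$.

Let $\mathcal F$ consist of all relay networks that have at most $m$ rounds and whose chains are the chains of $(\pi,A)$, for some $\pi\in\Pi$ and some $A\subseteq[n]$ with $|A|\ge n-2m$. By Proposition~\ref{prop:bob}, no word of length at most $L$ fixes $\mathcal F$.

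There are at most $(n+1)^{2m}$ choices for $A$ and at most $m$ choices for the number of rounds. There are then at most $n^{2m}$ choices for the gates and at most $(\ell+1)^{2m}\le n^{2m}$ choices for the exits. Therefore
\[
|\mathcal F|\le n^4\cdot m\cdot(n+1)^{6m}\le(n+1)^{6m+5}.\qedhere
\]
\end{proof}

\subsection{Packing a family into one network}
The following device was used in~\cite{AGRS} for the quadratic lower bound in~\eqref{eq:known}.

\begin{lemma}\label{lem:packing}
Let $\mathcal F$ be a nonempty family of at most $\binom{s}{\lfloor s/2\rfloor}$ monotone $n$-networks. Then there is a monotone $(n+s)$-network $F$ such that $\lambda(F)$ is at least the fixing length of $\mathcal F$.
\end{lemma}

\begin{proof}
Write the states of $F$ as pairs $(x,z)$ with $x\in\{0,1\}^n$ and $z\in\{0,1\}^s$, and let $\|z\|$ be the number of ones in $z$. Fix a map $z\mapsto f^z$ from $\{z:\|z\|=\lfloor s/2\rfloor\}$ onto $\mathcal F$, and put
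\[
F(x,z):=\begin{cases}
(0\cdots0,\;z)&\text{if }\|z\|<\lfloor s/2\rfloor,\\
(f^z(x),\;z)&\text{if }\|z\|=\lfloor s/2\rfloor,\\
(1\cdots1,\;z)&\text{if }\|z\|>\lfloor s/2\rfloor.
\end{cases}
\]
Suppose that $(x,z)\le(x',z')$. If $z=z'$, then $F(x,z)\le F(x',z')$ since the members of $\mathcal F$ are monotone. If $z\ne z'$, then $\|z\|<\lfloor s/2\rfloor$ or $\|z'\|>\lfloor s/2\rfloor$, and the same inequality follows. Thus $F$ is monotone.

Updates never change $z$. Hence, if a word fixes $F$, then deleting all its letters outside $[n]$ leaves a word that fixes every $f^z$.
\end{proof}

\begin{theorem}\label{thm:single}
For every sufficiently large $N$, there is a monotone $N$-network $F$ with
\[
\lambda(F)\ge\frac{N^3}{13000\,\log N}.
\]
\end{theorem}

\begin{proof}
Put $n:=\lfloor N/2\rfloor$, $s:=N-n$, and
\[
m:=\Bigl\lfloor\frac{n}{6\log(n+1)}\Bigr\rfloor-1.
\]
For large $N$ we have $n\ge256$ and $2\le m\le n/4$. The choice of $m$ ensures that $(n+1)^{6m+6}\le2^n$. The family from Proposition~\ref{prop:small} therefore has at most
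\[
\frac{2^n}{n+1}\le\binom{n}{\lfloor n/2\rfloor}\le\binom{s}{\lfloor s/2\rfloor}
\]
members. By Lemma~\ref{lem:packing}, some monotone $N$-network $F$ satisfies
\[
\lambda(F)>(m-1)\theta=(1+o(1))\,\frac{n^3}{1536\,\log n}=(1+o(1))\,\frac{N^3}{12288\,\log N}.\qedhere
\]
\end{proof}

\begin{remark}
Together with Proposition~\ref{prop:upper}, Theorem~\ref{thm:single} gives $\Lambda_M(n)=n^{3-o(1)}$. In particular, knowing the network saves Alice at most a logarithmic factor in the worst case.
\end{remark}

\section{Conclusion and future work}
\label{sec:conclusion}

Theorem~\ref{thm:main} closes the gap in~\eqref{eq:known} for $\lambda_M(n)$ and shows that the construction of~\cite{AGRS} is optimal up to a constant factor. Theorem~\ref{thm:single} narrows the gap for $\Lambda_M(n)$ from a linear factor to a logarithmic one.

The logarithm has a clear source. Bob spends $O(\log n)$ bits on each cell to name its gates and exits, whereas the initial state holds only $n$ bits. A strategy that uses a bounded number of bits per cell on average would give an affirmative answer to the following question.

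\begin{question}
Is $\Lambda_M(n)=\Theta(n^3)$?
\end{question}

The constants in Theorem~\ref{thm:main} are far apart, and neither is likely to be optimal.

\begin{question}
Does $\lambda_M(n)/n^3$ converge, and if so, to what limit?
\end{question}

Finally, the functions $U_\rho$ and $D_\rho$ in~\eqref{eq:relay} depend on linearly many gates. We do not know whether such long formulas are necessary.

\begin{question}
Is there a constant $K$ such that the monotone $n$-networks in which every $f_v$ depends on at most $K$ components already form a family of fixing length $\Omega(n^3)$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AGRS}
J.~Aracena, M.~Gadouleau, A.~Richard, and L.~Salinas, \emph{Fixing monotone Boolean networks asynchronously}, Inform. and Comput. \textbf{274} (2020), article 104540.

\bibitem{ARS}
J.~Aracena, A.~Richard, and L.~Salinas, \emph{Synchronizing Boolean networks asynchronously}, J. Comput. System Sci. \textbf{136} (2023), 249--279.

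\bibitem{Epp}
D.~Eppstein, \emph{Lower bounds for non-adaptive shortest path relaxation}, in: Algorithms and Data Structures (WADS 2023), Lecture Notes in Comput. Sci., Springer, 2023.

\bibitem{FMV}
F.~M. Fominykh, P.~V. Martyugin, and M.~V. Volkov, \emph{P(l)aying for synchronization}, Internat. J. Found. Comput. Sci. \textbf{24} (2013), 765--780.

\bibitem{GR}
M.~Gadouleau and A.~Richard, \emph{On fixable families of Boolean networks}, in: Cellular Automata (ACRI 2018), Lecture Notes in Comput. Sci., Springer, 2018.

\bibitem{LV}
A.~E. Lipin and M.~V. Volkov, \emph{Adversarial synchronization}, preprint, 2026, arXiv:2601.18362.

\bibitem{MRRS}
T.~Melliti, D.~Regnault, A.~Richard, and S.~Sen\'e, \emph{On the convergence of Boolean automata networks without negative cycles}, in: Cellular Automata and Discrete Complex Systems (AUTOMATA 2013), Lecture Notes in Comput. Sci., Springer, 2013.

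\bibitem{Sz26}
M.~Szyku{\l}a, \emph{Synchronizing automata: open problems}, Electron. Proc. Theor. Comput. Sci. \textbf{451} (2026), 33--47; arXiv:2608.24245.

\bibitem{Vo22}
M.~V. Volkov, \emph{Synchronization of finite automata}, Russian Math. Surveys \textbf{77} (2022), no.~5, 819--891.

\end{thebibliography}

\end{document}
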